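# Zero Undetected Errors with Rate-Limited Feedback: Capacity Region and an Exact Trade-off for the Cyclic Triangle Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much feedback is needed when the decoder may erase but must never output a wrong message. Without feedback, the best rate is the zero-undetected-error capacity. If this capacity is positive, unlimited feedback raises it to the Shannon capacity. We address the intermediate regime with two results that hold for every discrete memoryless channel: a regularized characterization of the achievable pairs of message rate and feedback rate, and a single-letter converse based on a rank argument. The two results meet for the $q$-ary noisy typewriter channel with crossover probability $\varepsilon\le 1/q$. For every feedback rate $\rho\ge\varepsilon\log(q-1)$, its capacity is
$$\min\{\log q-h(\varepsilon),\ (1-\varepsilon)\log(q-1)+\rho\}.$$
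For the cyclic triangle channel ($q=3$) with $\varepsilon\le0.14$, the least feedback rate that attains the Shannon capacity is therefore exactly the binary divergence $d(\varepsilon\|1/3)$. The converse also applies without feedback, where it lowers the known upper bound of one bit to $1-\varepsilon$ bits.

## I. Introduction

A decoder can fail by declaring an erasure or by delivering a wrong message. An erasure can be repaired by retransmission, whereas a wrong message goes unnoticed. The strictest way to separate the two events is to forbid the second altogether. The largest rate at which the erasure probability can then vanish is the *zero-undetected-error* (ZUE) capacity $C_{0\mathrm u}$.

Random-coding lower bounds on $C_{0\mathrm u}$ were obtained by Forney [1] and sharpened in [2]–[4]. The ZUE capacity equals the Shannon capacity $C_{\mathrm{Sh}}$ if the bipartite channel graph is acyclic [5], and more generally if the channel law factorizes on its support [3]. It is unknown in general. The standard unsolved example is the *cyclic triangle channel*, which adds one modulo three to its input with probability $\varepsilon$. Its Sperner capacity is one bit [6], [7]. Bunte, Lapidoth, and Samorodnitsky proved that its ZUE capacity is at most one bit for every $\varepsilon$ [8]. They also proved that the ZUE capacity of a low-noise channel tends to the Sperner capacity as the noise vanishes [9]. To our knowledge, $\min\{C_{\mathrm{Sh}},\log2\}$ is the best published upper bound for the cyclic triangle channel.

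Unlimited feedback removes the difficulty. If $C_{0\mathrm u}>0$, the transmitter can confirm or reject the receiver's estimate with certainty, and the ZUE capacity becomes $C_{\mathrm{Sh}}$ [10], [11]. The feedback link in this scheme is at least as fast as the message stream. Asadi and Devroye considered noisy feedback [12] and rate-limited noiseless feedback [13] in the closely related zero-error variable-length setting, and derived achievable rates between $C_{0\mathrm u}$ and $C_{\mathrm{Sh}}$. This leaves open which rates a given feedback rate supports and, in particular, how much feedback the Shannon capacity requires.

*Contributions:* We answer these questions by a regularized formula for every discrete memoryless channel (DMC), and in closed form for noisy typewriter channels over the range stated in the abstract.

- We characterize the achievable region (Theorem 1). The coding scheme uses each redundant forward symbol twice: to correct errors in the current block, and to verify the previous block.
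- We derive a single-letter converse (Theorem 2). It extends the rank method of Haemers [14], used for Sperner capacity in [6], [7], from counting codewords to counting uniquely decodable outputs with weights.
- For the noisy typewriter channel, we show that these bounds coincide at all feedback rates above an explicit threshold of order $\varepsilon$ (Theorem 3). We obtain the exact feedback rate needed for the Shannon capacity at low noise (Corollary 1) and a new upper bound on $C_{0\mathrm u}$ (Corollary 2).

We do not determine $C_{0\mathrm u}$ itself.

Section II introduces the model. Section III presents the general results, and Section IV specializes them to the typewriter channel. Numerical values are given in Section V and conclusions in Section VI. The longer proofs are in the appendices.

## II. Preliminaries

### A. Notation

Vectors are written in boldface, and logarithms are natural except in Section V. We write $[M]=\{1,\dots,M\}$ and $[t]^+=\max\{t,0\}$. The functions $h(\cdot)$ and $d(\cdot\|\cdot)$ are the binary entropy and the binary divergence. For an input distribution $P$ and a channel $W$, the mutual information is $I(P,W)$ and the conditional output entropy is $H(W|P)$.

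### B. System Model

We consider a DMC $W$ with finite alphabets $\mathcal X$ and $\mathcal Y$. An input and an output, or two sequences of them, are *compatible* if the transition probability between them is positive. We let $N(x)=\{y:W(y|x)>0\}$. Throughout, we assume that $C_{0\mathrm u}>0$. Otherwise, even unlimited feedback gives capacity zero [10], [11].

**Definition 1.** An $(n,M,K,\eta)$-code consists of the following.

- Feedback maps $f_i=\varphi_i(y_1,\dots,y_i)\in\mathcal F_i$, $i\in[n]$, with $\prod_i|\mathcal F_i|\le K$. The symbols $f_i$ reach the transmitter without noise.
- An encoder that chooses $x_i$ as a function of the message $m\in[M]$ and of $f_1,\dots,f_{i-1}$.
- A decoder $g:\mathcal Y^n\to\{0,1,\dots,M\}$, where $0$ denotes an erasure.

We require that $g(\mathbf y)\in\{0,m\}$ whenever $\mathbf y$ has positive probability under message $m$, and that the erasure probability be at most $\eta$ for a uniform message.

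The alphabets $\mathcal F_i$ may be singletons, so the feedback can be distributed over time in any way. We write $\varphi(\mathbf y)$ for the feedback transcript, and $\mathbf x(m,f)$ for the input sent under message $m$ and transcript $f$. Thus
$$\mathbb P[\mathbf y\mid m]=W^n\big(\mathbf y\mid \mathbf x(m,\varphi(\mathbf y))\big).\tag{1}$$

**Definition 2.** A pair $(R,\rho)$ of nonnegative numbers is *achievable* if, for every $\delta>0$ and all large $n$, there is an $(n,M,K,\delta)$-code with $\log M\ge n(R-\delta)$ and $\log K\le n(\rho+\delta)$. The capacity $C(\rho)$ is the largest $R$ for which $(R,\rho)$ is achievable.

The achievable set is closed, and $C_{0\mathrm u}\le C(\rho)\le C_{\mathrm{Sh}}$.

### C. Separated and Ordered Sets

**Definition 3.** Let $\Gamma$ be a set of compatible input–output pairs, for $W$ or for a power of $W$. Let $A(\Gamma)$ be the set of inputs that occur in $\Gamma$. A *rival* of $(x,y)\in\Gamma$ is an input $x'\in A(\Gamma)\setminus\{x\}$ that is compatible with $y$.

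- $\Gamma$ is *separated* if none of its pairs has a rival.
- $\Gamma$ is *ordered* if there is a nonnegative integer-valued function $a$ on $A(\Gamma)$ such that $a(x')<a(x)$ whenever $x'$ is a rival of $(x,y)$.

Separated sets are ordered, and subsets of separated sets are separated.

**Lemma 1.** For every code and every transcript $f$, the set
$$\Gamma_f=\big\{(\mathbf x(g(\mathbf y),f),\mathbf y):\ \varphi(\mathbf y)=f,\ g(\mathbf y)\ne0,\ \mathbb P[\mathbf y\mid g(\mathbf y)]>0\big\}$$
is separated, and $|A(\Gamma_f)|\le M$.

*Proof:* Every input in $\Gamma_f$ has the form $\mathbf x(m',f)$. Suppose that such an input is compatible with an output $\mathbf y$ occurring in $\Gamma_f$. Then $\mathbb P[\mathbf y\mid m']>0$ by (1), and hence $g(\mathbf y)=m'$. ∎

## III. Bounds for General Channels

### A. Capacity Region via Chained Verification

Let $\mathcal R_k$ be the set of nonnegative pairs $(R,\rho)$ for which there exist finite-valued random variables $(U,X^k,Y^k)$ with the following properties:

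1. $P_{Y^k|X^k}=W^k$;
2. for every $u$, the support of $(X^k,Y^k)$ given $U=u$ is ordered;
3. the rates satisfy
$$kR\le I(X^k;Y^k),\qquad k\rho\ge I(U;Y^k|X^k)+\big[kR-H(X^k|U)\big]^+.\tag{2}$$

No Markov condition is imposed, so $U$ may depend on the channel noise.

**Theorem 1.** The set of achievable pairs is the closure of $\bigcup_{k\ge1}\mathcal R_k$.

*Proof:* See Appendix A for achievability and Appendix B for the converse.

The scheme works as follows for $k=1$. The receiver first decodes a block in the ordinary sense. It then selects a sequence $\mathbf u$ that is jointly typical with its estimate and with the output. If the transmitted word also fits $\mathbf u$, the ordering property and one short checksum prove that the estimate is correct.

The two terminals must be certain that they refer to the same $\mathbf u$, whose index has rate $I(U;X,Y)$. Only a part of this index is fed back. The transmitter infers the rest from its own codeword and uses it to select the sub-codebook for the next block. The receiver can predict this selection, so it acts as error-correcting redundancy. Once the next block has been verified, it also proves which $\mathbf u$ the transmitter used. Certainty thus propagates backward from the last block.

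**Remark 1.** The choice $U=X$ gives $C(\rho)\ge\min\{C_{\mathrm{Sh}},\rho\}$, which recovers the result of [10], [11].

**Remark 2.** The scheme combines Wyner–Ziv binning [15] with block-Markov chaining. The checksum converts an ordered set into a separated one, as in the constant-composition argument of [3] and the treatment of acyclic subgraphs in [9]. The converse starts by fixing the feedback transcript, a step familiar from edge-removal arguments [16].

### B. Converse Bound via Weighted Rank

Fix a field $\mathbb F$ and the following data.

- For each $x$, a total order $\preceq_x$ on $N(x)$.
- For each compatible pair $(x,y)$, a vector $v_{x,y}\in\mathbb F^{\mathcal Y}$ that is nonzero at $y$ and vanishes outside $\{y'\in N(x):y\preceq_x y'\}$.
- A basis $\{b_j\}$ of $\mathbb F^{\mathcal Y}$ and a positive probability mass function $Q$ on its index set.

Let $\omega(x,y)$ be the smallest $Q(j)$ among the indices $j$ for which $b_j$ occurs with a nonzero coefficient in $v_{x,y}$. Put $\omega^n(\mathbf x,\mathbf y)=\prod_i\omega(x_i,y_i)$ and
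$$\Lambda=\max_{x}\sum_{y\in N(x)}W(y|x)\log\frac{W(y|x)}{\omega(x,y)}.\tag{3}$$

**Theorem 2.** Every separated set $\Gamma\subseteq\mathcal X^n\times\mathcal Y^n$ satisfies
$$\sum_{(\mathbf x,\mathbf y)\in\Gamma}\omega^n(\mathbf x,\mathbf y)\le1.\tag{4}$$
Consequently, $C(\rho)\le\Lambda+\rho$. Moreover, if $\log(M/K)\ge n(\Lambda+\delta)$ for a fixed $\delta>0$, the probability of not erasing decays exponentially in $n$.

*Proof:* See Appendix C.

**Remark 3.** If $v_{x,y}$ is the unit vector at $y$ and the basis is the standard one, then $\omega(x,y)=Q(y)$. Minimizing (3) over $Q$ then gives $C_{\mathrm{Sh}}$. The bound improves when many of the vectors $v_{x,y}$ can be placed in a common proper subspace.

## IV. The Noisy Typewriter Channel

Let $q\ge3$ and $\mathcal X=\mathcal Y=\mathbb Z_q$. The channel is
$$Y=X+E \pmod q,$$
where $E\in\{0,1\}$ is independent of $X$ and $\mathbb P[E=1]=\varepsilon$. Its Shannon capacity is $\log q-h(\varepsilon)$. For $\varepsilon<1$, the output $0$ is possible under input $0$ and impossible under input $1$, which implies $C_{0\mathrm u}>0$ [9, Sec. II]. Define
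$$p=\frac{1-\varepsilon}{q-1},\qquad \mu=h(\varepsilon)-(p+\varepsilon)\,h\!\left(\frac{\varepsilon}{p+\varepsilon}\right).\tag{5}$$

**Theorem 3.** Let $0<\varepsilon\le1/q$. For every $\rho\ge0$,
$$C(\rho)\le\min\{\log q-h(\varepsilon),\ (1-\varepsilon)\log(q-1)+\rho\}.\tag{6}$$
Equality holds for every $\rho\ge\mu$, and $\mu\le\varepsilon\log(q-1)$.

*Proof:* For the converse, let $\mathbf e_y$ denote the unit vector at $y$ in $\mathbb R^{\mathbb Z_q}$. Order $N(x)$ by $x\prec_x x+1$, and set
$$v_{x,x}=\mathbf e_x-\mathbf e_{x+1},\qquad v_{x,x+1}=\mathbf e_{x+1}.$$
As a basis, take $b_j=\mathbf e_j-\mathbf e_{j+1}$ with $Q(j)=p$ for $0\le j\le q-2$, and $b_{q-1}=\mathbf e_0$ with $Q(q-1)=\varepsilon$.

The first $q-1$ basis vectors span the vectors whose coordinates sum to zero. This subspace contains every $v_{x,x}$, including $v_{q-1,q-1}$, and contains no $v_{x,x+1}$. Since $\varepsilon\le p$, we obtain $\omega(x,x)=p$ and $\omega(x,x+1)=\varepsilon$. Hence $\Lambda=(1-\varepsilon)\log(q-1)$, and Theorem 2 gives (6).

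For achievability, let $U$ be uniform on $\mathbb Z_q$. Let $(J,E)$ be independent of $U$, with
$$\mathbb P[J=j,E=0]=p\quad(0\le j\le q-2),\qquad \mathbb P[J=q-2,E=1]=\varepsilon.$$
Set $X=U+J$ and $Y=X+E$. Then $X$ is uniform and independent of $(J,E)$. Thus $P_{Y|X}=W$ and $I(X;Y)=\log q-h(\varepsilon)$.

Given $U=u$, the support of $(X,Y)$ is
$$\{(u+j,u+j):0\le j\le q-2\}\cup\{(u+q-2,\,u+q-1)\}.$$
The letter $u-1=u+q-1$ is not an input of this set. Hence only the pairs $(u+j,u+j)$ with $j\ge1$ have a rival, namely $u+j-1$. The set is therefore ordered by $a(u+j)=j$.

Finally,
$$I(U;Y|X)=H(E)-H(E|J)=\mu,$$
$$H(X|U)=H(J,E)-H(E|J)=(1-\varepsilon)\log(q-1)+\mu.\tag{7}$$
For $\rho\ge\mu$, the right-hand side of (6) thus satisfies (2) with $k=1$, and it is achievable by Theorem 1. The bound on $\mu$ follows from (7), because $H(X|U)=H(J)\le\log(q-1)$. ∎

Let $\rho^\star$ be the least feedback rate for which $C(\rho)=C_{\mathrm{Sh}}$.

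**Corollary 1.** If $0<\varepsilon\le1/q$, then
$$d(\varepsilon\|1/q)\le\rho^\star\le\max\{d(\varepsilon\|1/q),\mu\}.$$
If, in addition, $h(\varepsilon)\le\log\frac q{q-1}$, then $\rho^\star=d(\varepsilon\|1/q)$. For $q=3$, this covers all $\varepsilon\le0.14$.

*Proof:* The two terms in (6) are equal at
$$\rho=\log q-h(\varepsilon)-(1-\varepsilon)\log(q-1)=d(\varepsilon\|1/q),$$
so the first claim follows from Theorem 3. The second follows from
$$d(\varepsilon\|1/q)-\mu\ge\log q-h(\varepsilon)-\log(q-1).\qquad∎$$

**Corollary 2.** For $0<\varepsilon<1/q$,
$$C_{0\mathrm u}\le(1-\varepsilon)\log(q-1)<\min\{C_{\mathrm{Sh}},\log(q-1)\}.$$
For the cyclic triangle channel with $0<\varepsilon\le1/3$,
$$\varepsilon\log2\ \le\ \log2-C_{0\mathrm u}\ \le\ h(\varepsilon)/2.\tag{8}$$

*Proof:* Take $\rho=0$ in (6), and note that $d(\varepsilon\|1/q)>0$ for $\varepsilon<1/q$. For the right inequality in (8), use only the inputs $0$ and $1$. The resulting channel graph is acyclic, so its ZUE capacity equals its Shannon capacity [5]. Uniform inputs give the rate $\log2-h(\varepsilon)/2$. ∎

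**Remark 4.** By (8), the ZUE capacity of the cyclic triangle channel approaches the Sperner capacity strictly from below. The speed of the convergence established in [4], [8], [9] is thereby determined up to a factor of order $\log(1/\varepsilon)$.

## V. Numerical Results

Table I evaluates the closed-form expressions for the cyclic triangle channel. The lower bound on $C_{0\mathrm u}$ is the elementary one in (8).

**Table I.** Cyclic triangle channel, in bits per channel use.

| $\varepsilon$ | $C_{\mathrm{Sh}}$ | Lower bound on $C_{0\mathrm u}$ | New upper bound | Previous upper bound | $\mu$ | $\rho^\star$ |
|---|---|---|---|---|---|---|
| 0.01 | 1.504 | 0.960 | 0.990 | 1.000 | 0.010 | 0.514 |
| 0.05 | 1.299 | 0.857 | 0.950 | 1.000 | 0.048 | 0.349 |
| 0.10 | 1.116 | 0.766 | 0.900 | 1.000 | 0.093 | 0.216 |
| 0.14 | 1.001 | 0.708 | 0.860 | 1.000 | 0.126 | 0.141 |
| 0.20 | 0.863 | 0.639 | 0.800 | 0.863 | 0.171 | 0.063 to 0.171 |

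At $\varepsilon=0.1$, for example, the Shannon capacity of $1.116$ bits requires $0.216$ bits of feedback per channel use. This is about one fifth of the rate needed to return the whole estimate. For feedback rates between $0.093$ and $0.216$, the capacity is exactly $0.9+\rho$.

## VI. Conclusions

We characterized the trade-off between message rate and feedback rate under a zero-undetected-error constraint for every DMC. The general formula is regularized. For the noisy typewriter channel with $\varepsilon\le1/q$, a single-letter scheme and a rank converse give the capacity exactly whenever the feedback rate is at least $\mu\le\varepsilon\log(q-1)$. At low noise, they also give the exact feedback rate that the Shannon capacity requires.

For feedback rates below $\mu$, including the classical case without feedback, we obtain an upper bound but no closed form. Theorem 3 also does not cover crossover probabilities between $1/q$ and $1/2$.

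## Appendix A: Proof of Achievability in Theorem 1

It suffices to treat $k=1$, since the argument can then be applied to the DMC $W^k$. The case $R=0$ is trivial. By closedness, we may assume that both inequalities in (2) are strict. Let $\Gamma_u$ be the support of $(X,Y)$ given $U=u$, and let $a_u$ order it.

Set $\sigma=[I(U;X,Y)-\rho]^+$. We claim that
$$\sigma+R<H(X),\qquad\text{and}\qquad \sigma=0\ \text{ or }\ \sigma<I(U;X).\tag{9}$$
If $\sigma=0$, this follows from $R<I(X;Y)$. If $\sigma>0$, then (2) gives $\sigma<I(U;X)-[R-H(X|U)]^+$, which implies both claims.

Let $\mathcal T_\nu$ denote the robustly typical set [17, Ch. 2]. It consists of the sequences in which the frequency of each symbol differs from its probability by at most $\nu$ times that probability. Symbols of probability zero do not occur in typical sequences, and marginals of typical sequences are typical.

Let $\tilde{\mathbf U}\sim P_U^n$. There is a function $\delta(\nu)$, vanishing as $\nu\to0$, such that for $(\mathbf x,\mathbf y)\in\mathcal T_{\nu/2}$ and large $n$ [17, Secs. 2.4 and 2.5],
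$$P_X^n(\mathbf x)\le e^{-n(H(X)-\delta(\nu))},\tag{10}$$
$$p_2:=\mathbb P[(\tilde{\mathbf U},\mathbf x)\in\mathcal T_\nu]\le e^{-n(I(U;X)-\delta(\nu))},\tag{11}$$
$$p_3:=\mathbb P[(\tilde{\mathbf U},\mathbf x,\mathbf y)\in\mathcal T_\nu]\ge e^{-n(I(U;X,Y)+\delta(\nu))}.\tag{12}$$

Fix $\gamma>0$ and a number of blocks $B$. Choose $\nu$ so that $\delta(\nu)$ is smaller than $\gamma$ and than the gaps in the strict inequalities of (9). Put
$$L=\lceil e^{nR}\rceil,\qquad S=\lceil e^{n\sigma}\rceil,\qquad F=\lceil e^{n(\rho+\gamma)}\rceil.$$

*Codebooks.* For each $b\in[B]$, draw independently

- words $\mathbf x_b(s,m)\sim P_X^n$, for $s\in\{0,\dots,S\}$ and $m\in[L]$;
- words $\mathbf u_b(f,s)\sim P_U^n$, for $f\in[F]$ and $s\in[S]$.

If exactly one $s$ satisfies $(\mathbf u_b(f,s),\mathbf x)\in\mathcal T_\nu$, denote it by $\psi_b(f,\mathbf x)$. Otherwise, let $\psi_b(f,\mathbf x)=0$. Call $f$ *good for* $(\mathbf x,\mathbf y)$ if $s=\psi_b(f,\mathbf x)$ is nonzero and $(\mathbf u_b(f,s),\mathbf x,\mathbf y)\in\mathcal T_\nu$. For $(\mathbf u,\mathbf x)\in\mathcal T_\nu$, define the checksum
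$$\ell(\mathbf u,\mathbf x)=\sum_{i=1}^n a_{u_i}(x_i).$$
It takes $O(n)$ values.

*Protocol.* The message is $(m_1,\dots,m_B)\in[L]^B$, and initially $s_1=\hat s_1=1$. Block $b$ proceeds as follows.

1. The transmitter sends $\mathbf x_b=\mathbf x_b(s_b,m_b)$, and the receiver observes $\mathbf y_b$.
2. The receiver finds $\hat m_b$ by maximum-likelihood decoding in the sub-codebook $\mathbf x_b(\hat s_b,\cdot)$. It sets $\hat{\mathbf x}_b=\mathbf x_b(\hat s_b,\hat m_b)$.
3. The receiver checks that $\hat{\mathbf x}_b$ occurs only once in the entire codebook $\mathbf x_b(\cdot,\cdot)$. It also looks for the first $f_b$ that is good for $(\hat{\mathbf x}_b,\mathbf y_b)$. If either step fails, it commits to an erasure and sends fixed feedback symbols from then on.
4. Otherwise, it sets $\hat s_{b+1}=\psi_b(f_b,\hat{\mathbf x}_b)\ne0$. It feeds back $f_b$ and $\ell_b=\ell(\mathbf u_b(f_b,\hat s_{b+1}),\hat{\mathbf x}_b)$.
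5. The transmitter computes $s=\psi_b(f_b,\mathbf x_b)$. If $s\ne0$ and $\ell(\mathbf u_b(f_b,s),\mathbf x_b)=\ell_b$, it sets $s_{b+1}=s$. Otherwise, it sets $s_{b+1}=0$.

After block $B$, the transmitter sends $s_{B+1}$ with a ZUE code that uses no feedback. Since $C_{0\mathrm u}>0$, this can be done with vanishing maximal erasure probability in $\kappa n$ channel uses, where the integer $\kappa$ does not depend on $B$ or $n$. The receiver outputs $(\hat m_1,\dots,\hat m_B)$ if it has not committed to an erasure and this last code decodes to $\hat s_{B+1}$. Otherwise, it erases.

*Absence of undetected errors.* Fix any codebooks and any outputs of positive probability, and suppose that the receiver does not erase. The last code makes no undetected errors, so $s_{B+1}=\hat s_{B+1}$.

Assume that $s_{b+1}=\hat s_{b+1}$ for some $b\in[B]$. This value is nonzero, so both terminals used the same word $\mathbf u=\mathbf u_b(f_b,s_{b+1})$, and
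$$\ell(\mathbf u,\mathbf x_b)=\ell(\mathbf u,\hat{\mathbf x}_b).\tag{13}$$
Typicality gives $x_{b,i}\in A(\Gamma_{u_i})$ and $(\hat x_{b,i},y_{b,i})\in\Gamma_{u_i}$ for every $i$. Moreover, $x_{b,i}$ is compatible with $y_{b,i}$, because it was actually sent.

Hence, either $x_{b,i}=\hat x_{b,i}$, or $x_{b,i}$ is a rival of $(\hat x_{b,i},y_{b,i})$ and $a_{u_i}(x_{b,i})<a_{u_i}(\hat x_{b,i})$. By (13), the second alternative never occurs. Thus $\mathbf x_b=\hat{\mathbf x}_b$. This word occurs only once in the codebook, so $(s_b,m_b)=(\hat s_b,\hat m_b)$. Backward induction on $b$ shows that the whole message is correct.

*Erasure probability.* We average over the codebooks. The index $s_b$ is determined by earlier blocks, so it is independent of the codebooks of block $b$. Hence $(\mathbf x_b,\mathbf y_b)$ is i.i.d. according to $P_{XY}$, and it lies in $\mathcal T_{\nu/2}$ with probability tending to one. Consider three events.

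- *Maximum-likelihood decoding in sub-codebook $s_b$ fails.* This has vanishing probability, because $R<I(X;Y)$.
- *The word $\mathbf x_b$ occurs twice in the codebook.* For typical $\mathbf x_b$, (10) bounds the probability by $(S+1)Le^{-n(H(X)-\delta(\nu))}$. This vanishes by (9).
- *No $f$ is good for $(\mathbf x_b,\mathbf y_b)$.* For a fixed typical pair, the indices $f$ are good independently, each with probability $Sp_3(1-p_2)^{S-1}$. By (9) and (11), $(S-1)p_2\to0$. For large $n$, the event thus has probability at most $\exp(-FSp_3/2)$. This vanishes, because (12) gives $FSp_3\ge e^{n(\gamma-\delta(\nu))}$.

If none of these events occurs in any block, forward induction gives $\hat m_b=m_b$ and $\hat s_{b+1}=s_{b+1}$ for all $b$. The receiver then erases only if the last code does. Since $B$ is fixed, the average erasure probability vanishes as $n\to\infty$, and some choice of codebooks does at least as well.

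The message rate tends to $RB/(B+\kappa)$, and the feedback rate is at most $\rho+\gamma+o(1)$. Other blocklengths are obtained by padding. Letting $B\to\infty$ and $\gamma\to0$ completes the proof. ∎

## Appendix B: Proof of the Converse in Theorem 1

Let $(R,\rho)$ be achievable. Take a sequence of $(n,M,K,\eta_n)$-codes with $\eta_n\to0$, $\log M\ge nR-o(n)$, and $\log K\le n\rho+o(n)$.

*Extracting a large separated set.* For each $(x,y)$, the terms
$$\mathbb 1\{X_i=x,Y_i=y\}-\mathbb 1\{X_i=x\}W(y|x)$$
are bounded martingale differences. By Chebyshev's inequality, with probability tending to one, the joint type $V$ of the input and output satisfies
$$|V(x,y)-V_X(x)W(y|x)|\le n^{-1/3}\quad\text{for all }x,y.\tag{14}$$
There are only polynomially many types. Hence some type $V_n$ satisfies (14) and occurs, together with correct decoding, with probability at least $e^{-o(n)}$. Along a subsequence, $V_n$ converges to $P(x)W(y|x)$ for some input distribution $P$.

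Let $G$ be the set of pairs of type $V_n$ in $\bigcup_f\Gamma_f$. Each such pair has $W^n(\mathbf y|\mathbf x)\le e^{-nH_{V_n}(Y|X)}$. By (1),
$$\log|G|\ge\log M+nH(W|P)-o(n).\tag{15}$$
Distinct pairs of $G$ have distinct outputs, so $|G|\le e^{nH_{V_n}(Y)}$. Together with (15), this gives
$$R\le I(P,W).\tag{16}$$
Choose $f$ to maximize the size of $\Gamma=G\cap\Gamma_f$. By Lemma 1, $\Gamma$ is separated and $|A(\Gamma)|\le M$. By (15),
$$\log|\Gamma|\ge\log M+nH(W|P)-n\rho-o(n).\tag{17}$$

*Constructing the auxiliary variable.* Fix $0<\theta<1/2$. Let $P_\theta(x)=(1-\theta)P(x)+\theta/|\mathcal X|$ and $k=\lceil n/(1-2\theta)\rceil$. Let $(X^k,Y^k)$ be i.i.d. according to $P_\theta(x)W(y|x)$.

An *embedding* is an ordered list of $n$ distinct positions in $[k]$ along which $(X^k,Y^k)$ reads as an element of $\Gamma$. An embedding exists if and only if every pair $(x,y)$ occurs at least $nV_n(x,y)$ times. The type $V_n$ is supported on compatible pairs, and each compatible pair has expected count at least
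$$nP(x)W(y|x)+n\theta W(y|x)/|\mathcal X|.$$
Therefore, the probability $\pi_n$ that an embedding exists tends to one.

If an embedding exists, choose one uniformly at random. Let $U$ consist of this list and of the values $(X_j,Y_j)$ at all positions outside it. If no embedding exists, let $U=(X^k,Y^k)$.

Given $U$, the support of $(X^k,Y^k)$ is either a single pair or a copy of $\Gamma$ extended by fixed symbols. In both cases, it is separated and has at most $M$ inputs. Thus $H(X^k|U)\le\log M$.

The probability of a realization of $(X^k,Y^k)$ and its number of embeddings depend only on its joint type. In the case of a copy of $\Gamma$, this type is determined by $U$, so the conditional law is uniform on the copy. Hence
$$H(X^k,Y^k|U)=\pi_n\log|\Gamma|=\log|\Gamma|-o(n).$$

Set $R'=\min\{k^{-1}\log M,\ I(P_\theta,W)\}$. Since $kR'$ and $H(X^k|U)$ are both at most $\log M$,
$$\begin{aligned}
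I(U;Y^k|X^k)+[kR'-H(X^k|U)]^+
&\le I(U;Y^k|X^k)+\log M-H(X^k|U)\\
&=kH(W|P_\theta)-H(X^k,Y^k|U)+\log M\\
&\le kH(W|P_\theta)-nH(W|P)+n\rho+o(n),
\end{aligned}$$
where the last step uses (17). Each $\mathcal R_k$ is closed under decreasing the message rate and increasing the feedback rate. Letting $n\to\infty$, we conclude that the closure of $\bigcup_k\mathcal R_k$ contains the pair
$$\Big(\min\{(1-2\theta)R,\ I(P_\theta,W)\},\ \ H(W|P_\theta)-(1-2\theta)\big(H(W|P)-\rho\big)\Big).$$
By (16), this pair tends to $(R,\rho)$ as $\theta\to0$. ∎

## Appendix C: Proof of Theorem 2

For $(\mathbf x,\mathbf y)\in\Gamma$, let
$$v_{\mathbf x,\mathbf y}=v_{x_1,y_1}\otimes\cdots\otimes v_{x_n,y_n},$$
viewed as a function on $\mathcal Y^n$. It is nonzero at $\mathbf y$. It can be nonzero at $\mathbf z$ only if $\mathbf z$ is compatible with $\mathbf x$ and $y_i\preceq_{x_i}z_i$ for every $i$.

*These vectors are linearly independent.* Suppose that $\sum_\Gamma c_{\mathbf x,\mathbf y}v_{\mathbf x,\mathbf y}=0$, with not all coefficients zero. Choose an $\mathbf x$ that has a nonzero coefficient. Among the outputs with $c_{\mathbf x,\mathbf y}\ne0$, choose $\mathbf y$ minimal in the product of the orders $\preceq_{x_i}$. Evaluate the sum at $\mathbf y$.

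- A term with $\mathbf x'\ne\mathbf x$ vanishes, because $\Gamma$ is separated and so $\mathbf x'$ is not compatible with $\mathbf y$.
- A term with $\mathbf x'=\mathbf x$ and $\mathbf y'\ne\mathbf y$ vanishes by the minimality of $\mathbf y$.

Only the nonzero term $c_{\mathbf x,\mathbf y}v_{\mathbf x,\mathbf y}(\mathbf y)$ remains, which is a contradiction.

*Counting dimensions.* By the definition of $\omega$, the vector $v_{\mathbf x,\mathbf y}$ is a linear combination of basis tensors $b_{j_1}\otimes\cdots\otimes b_{j_n}$ with $Q^n(\mathbf j)\ge\omega^n(\mathbf x,\mathbf y)$. Linear independence therefore gives, for every $t>0$,
$$\big|\{(\mathbf x,\mathbf y)\in\Gamma:\omega^n(\mathbf x,\mathbf y)\ge t\}\big|\le\big|\{\mathbf j:Q^n(\mathbf j)\ge t\}\big|.$$
Integrating over $t\in(0,\infty)$ yields $\sum_\Gamma\omega^n\le\sum_{\mathbf j}Q^n(\mathbf j)=1$, which is (4).

*Application to codes.* For an $(n,M,K,\eta)$-code with input $\mathbf X$ and output $\mathbf Y$, let
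$$\imath=\sum_{i=1}^n\log\frac{W(Y_i|X_i)}{\omega(X_i,Y_i)}.$$
We split the event of correct decoding according to whether $\imath>\tau$. By (1), Lemma 1, and (4), for every $\tau$,
$$\begin{aligned}
\mathbb P[g(\mathbf Y)\ne0]
&\le\mathbb P[\imath>\tau]+\frac1M\sum_f\sum_{(\mathbf x,\mathbf y)\in\Gamma_f}e^{\tau}\omega^n(\mathbf x,\mathbf y)\\
&\le\mathbb P[\imath>\tau]+\frac{Ke^{\tau}}{M}.
\end{aligned}\tag{18}$$
The summands of $\imath$ are bounded. Given the message and the past outputs, each has conditional mean at most $\Lambda$. For $\tau=n(\Lambda+\delta/2)$, the first term in (18) thus decays exponentially by the Azuma–Hoeffding inequality. If $\log(M/K)\ge n(\Lambda+\delta)$, the second term is at most $e^{-n\delta/2}$. This proves the exponential decay, and hence $C(\rho)\le\Lambda+\rho$. ∎

## References

[1] G. D. Forney, Jr., "Exponential error bounds for erasure, list, and decision feedback schemes," *IEEE Trans. Inf. Theory*, vol. 14, 1968.

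[2] İ. E. Telatar, "Multi-access communications with decision feedback decoding," Ph.D. dissertation, MIT, 1992.

[3] I. Csiszár and P. Narayan, "Channel capacity for a given decoding metric," *IEEE Trans. Inf. Theory*, vol. 41, 1995.

[4] R. Ahlswede, N. Cai, and Z. Zhang, "Erasure, list, and detection zero-error capacities for low noise and a relation to identification," *IEEE Trans. Inf. Theory*, vol. 42, 1996.

[5] M. S. Pinsker and A. Yu. Sheverdyaev, "Transmission capacity with zero error and erasure," *Probl. Peredachi Inf.*, vol. 6, 1970.

[6] A. R. Calderbank, P. Frankl, R. L. Graham, W.-C. W. Li, and L. A. Shepp, "The Sperner capacity of linear and nonlinear codes for the cyclic triangle," *J. Algebraic Combin.*, vol. 2, 1993.

[7] A. Blokhuis, "On the Sperner capacity of the cyclic triangle," *J. Algebraic Combin.*, vol. 2, 1993.

[8] C. Bunte, A. Lapidoth, and A. Samorodnitsky, "The zero-undetected-error capacity of the low-noise cyclic triangle channel," in *Proc. IEEE Int. Symp. Inf. Theory*, 2013.

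[9] C. Bunte, A. Lapidoth, and A. Samorodnitsky, "The zero-undetected-error capacity approaches the Sperner capacity," *IEEE Trans. Inf. Theory*, vol. 60, 2014; arXiv:1309.4930.

[10] B. Nakiboğlu and L. Zheng, "Errors-and-erasures decoding for block codes with feedback," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[11] C. Bunte and A. Lapidoth, "The zero-undetected-error capacity of discrete memoryless channels with feedback," in *Proc. Allerton Conf.*, 2012.

[12] M. Asadi and N. Devroye, "The adaptive zero-error capacity for a class of channels with noisy feedback," arXiv:1704.01215, 2017.

[13] M. Asadi and N. Devroye, "On the zero-error capacity of channels with rate limited noiseless feedback," in *Proc. Allerton Conf.*, 2018.

[14] W. Haemers, "On some problems of Lovász concerning the Shannon capacity of a graph," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

[15] A. D. Wyner and J. Ziv, "The rate-distortion function for source coding with side information at the decoder," *IEEE Trans. Inf. Theory*, vol. 22, 1976.

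[16] O. Kosut and J. Kliewer, "Strong converses are just edge removal properties," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

[17] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge Univ. Press, 2011.
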